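\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bm}{{\bf m}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calM}{{\cal M}}
\newcommand{\LL}{{\cal L}}
\newcommand{\dn}{\pl_\downarrow D}
\newcommand{\up}{\pl_\uparrow D}

\title{\bf A MAXIMUM PRINCIPLE FOR MIRRORS AND THE SECOND NEUMANN EIGENVALUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

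\begin{document}
\maketitle

\begin{abstract}
Atar and Burdzy used coupled reflected Brownian motions to show that a
class of smooth convex planar domains has simple second Neumann
eigenvalue. We give a short analytic proof of their theorem, under
slightly weaker hypotheses. It rests on a maximum principle for the
difference of the values of a function at two points that are mirror
images of each other.
\end{abstract}

AMS 2020 Subject classification. Primary: 35J05, Secondary: 35B50, 35P05.

\bigskip
Keywords: Neumann eigenfunctions, simple eigenvalue, two-point maximum
principle

\section{Introduction}

We will give a new proof of the theorem of Atar and Burdzy \cite{ab} on
the simplicity of the second Neumann eigenvalue $\mu$ of certain convex
planar domains. These domains are described by comparing them with their
reflections in various lines, and they need not be long or symmetric.
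Earlier, Ba\~nuelos and Burdzy \cite{bb} had obtained simplicity for
sufficiently elongated convex domains, and Atar and Burdzy \cite{lip}
for lip domains other than the square. Rohleder \cite{roh} later treated
lip domains by a variational method. For the theorem of \cite{ab}, the
original proof is the only one we know.

Interest in the multiplicity of $\mu$ grew out of the hot spots
conjecture. A recent preprint \cite{oai} announces a proof of that
conjecture for smooth simply connected planar domains. Its statement
allows $\mu$ to be multiple, and we do not use it.

The argument in \cite{ab} starts from the mirror coupling of two
reflected Brownian motions, constructed in \cite{lip}. It\^o calculus
gives equations for the line of symmetry of the two particles, and these
are used to confine the line to a ``Lyapunov set.'' This yields an
eigenfunction in a cone of monotone functions. Simplicity then depends
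on a difficult estimate, Lemma 4 of \cite{lip}, on the distance between
the particles conditioned not to meet.

Our proof needs neither the coupling nor that estimate. A single
comparison inequality, Lemma \ref{comp}, replaces both. With zero error
terms it says that the Neumann Green operator preserves the cone. With
small error terms it says that an eigenfunction which is monotone away
from the boundary and the diagonal is monotone throughout. The geometry
also becomes shorter: invariance of the Lyapunov set is checked on
explicit rotations of a line, one defining inequality at a time. Apart
from elementary analysis, we use only standard facts about the
Laplacian, which are listed in Section \ref{secsimple}.

Several ideas are borrowed. The Lyapunov set, its construction from a
differential equation for hinges, the cone, and the plan of moving an
eigenfunction to the edge of the cone are due to Atar and Burdzy
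\cite{lip,ab}. The turning of a mirror about a hinge goes back to Burdzy
and Kendall \cite{bk}. Two-point maximum principles with a concave
function of the distance, and the role of convexity in the Neumann case,
appear in the work of Andrews and Clutterbuck \cite{ac}; see \cite{pp}
for their relation to couplings. Absorbing an error that lives on a
small set is the device of Berestycki and Nirenberg \cite{bn} in the
method of moving planes. Derivatives of Neumann eigenfunctions along
rotations are used in \cite{jm,cgy}.

Section \ref{secassn} contains the hypotheses and the theorem. In
Section \ref{secmirror} we build a Lyapunov set. In Section
\ref{secsimple} we show that the existence of any such set makes $\mu$
simple.

\section{Assumptions and the main result}\label{secassn}

Throughout, $D\subset\mathbb R^2=\mathbb C$ is a bounded strictly convex
domain of class $C^2$. The inward unit normal at $A\in\pl D$ is $\bn(A)$,
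and its argument is $\angle(A)\in[0,2\pi)$. A {\it mirror} is a
non-horizontal line that meets $D$. We write it as
$$
\ell=\{z: z\cdot\bm=c\},\qquad \bp=e^{i\theta},\quad \bm=-i\bp,\quad
0<\theta<\pi,
$$
call $\theta$ its {\it angle}, and use $(\theta,c)$ to define the
topology on mirrors. The {\it left} side of $\ell$ is
$\{z\cdot\bm<c\}$. The line meets $\pl D$ at its {\it lower end} $P$ and
its {\it upper end} $Q$, and $\bn(P)\cdot\bp>0>\bn(Q)\cdot\bp$. The
reflection in $\ell$ is denoted by $\s$, and so is its linear part when
applied to vectors.

A point $A\in\pl D\setminus\ell$ is {\it active} if $\s A\in\ol D$, and
{\it strictly active} if $\s A\in D$. Being strictly active and being
inactive are both open conditions on $(A,\ell)$. The {\it hinge} of $A$
is the point where the tangent at $A$ meets $\ell$. It is {\it lower}
(below $P$) if $\bn(A)\cdot\bp>0$ and {\it upper} (above $Q$) if
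$\bn(A)\cdot\bp<0$. There is no hinge if $\bn(A)\cdot\bp=0$.

Fix $\al\in(0,\pi/2)$ and put $\al'=\pi-\al$. We keep the labels of
\cite{ab}. Let $\dn$ and $\up$ be the arcs on which $\bn=e^{i\beta}$ and
$\bn=-e^{i\beta}$, respectively, with $\beta\in[\al,\al']$. Each arc is
ordered from left to right by $<$. The first runs from $P_1$ to $P_1'$
and the second from $Q_6'$ to $Q_6$. A mirror is {\it admissible} if it
meets both arcs and its angle lies in $[\al,\al']$.

We are given mirrors $\ell_3,\ell_4$ of angle $\al$, with $\ell_3$
strictly to the left of $\ell_4$, and mirrors $\ell_3',\ell_4'$ of angle
$\al'$, with $\ell_3'$ strictly to the right of $\ell_4'$. The lower
ends $P_3,P_3'$ of $\ell_3,\ell_3'$ lie on $\dn$, the upper ends
$Q_4,Q_4'$ of $\ell_4,\ell_4'$ lie on $\up$, and
$$
P_1<P_3,\qquad P_3'<P_1',\qquad Q_4<Q_6,\qquad Q_6'<Q_4'.
$$
Two operations turn such a configuration into another one. Rotation by
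$\pi$ exchanges the labels $P_1\leftrightarrow Q_6$,
$P_3\leftrightarrow Q_4$, $\ell_3\leftrightarrow\ell_4$, and likewise
with primes. Reflection in a vertical line exchanges primed and unprimed
labels. Together they generate four {\it positions} of the
configuration. {\it Each assumption below is imposed in all four
positions}, so every consequence also holds in all four.

Let $\calA(P_1,P_3)$ be the set of mirrors that pass through a point $P$
with $P_1<P<P_3$ and have angle $\theta\in(\al,\angle(P))$. Since
$\angle(P_3)<\al+\pi/2$, the point $P$ is the lower end of such a mirror,
and this remains true for limits of such mirrors. In the other positions
the same definition gives $\calA(Q_4,Q_6)$, $\calA(P_1',P_3')$ and
$\calA(Q_4',Q_6')$.

\begin{assumption}\label{a1}
An admissible mirror through a point $P$ with $P_1<P<P_3$, of angle at
least $\angle(P)$, has no active point on its right.
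\end{assumption}

\begin{assumption}\label{a2}
For an admissible mirror of angle $\al$ strictly between $\ell_3$ and
$\ell_4$, no active point on the left has a lower hinge, and no active
point on the right has an upper hinge.
\end{assumption}

\begin{assumption}\label{a3}
For $\ell\in\calA(P_1,P_3)$, exactly one boundary point $C$ on the right
of $\ell$ satisfies $\s C\in\pl D$. The curves $\pl D$ and $\s(\pl D)$
are not tangent at $C$, and the hinge of $C$ is lower.
\end{assumption}

\begin{assumption}\label{a4}
Each mirror in $\calA(P_1,P_3)$ meets each mirror in $\calA(Q_4',Q_6')$
at a point of $\ol D$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumptions \ref{a1}--\ref{a4}, the second Neumann eigenvalue of
the Laplacian in $D$ is simple.
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{ab}; we use the numbering of the
arXiv version. There one has $P_1<P_3<P_4<P_6$ on $\dn$ and $Q_4$ on
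$\up$, where the chords $[P_j,Q_j]$ have angle $\al$. All points from
$P_1$ to $P_6$ are lower ends for this angle, so the lines through
$[P_3,Q_3]$ and $[P_4,Q_4]$ serve as $\ell_3$ and $\ell_4$. The same
goes for the primes. Our four assumptions are then, in order, parts of
Assumptions 2.1, 2.2, 2.4 and 2.5 of \cite{ab}. We do not need their
Assumption 2.3, or the angles below $\al$ in their Assumption 2.2. (The
normal at $Q_6$ is misprinted in \cite{ab} as $e^{-i\al}$, and
$-\angle(Q)$ there stands for the argument of $-\bn(Q)$, as Lemma 3.3
and Example 5.1 of that paper show.)
\end{remark}

\section{Analysis of mirrors}\label{secmirror}

Let $\ell$ be a mirror and $A\in\pl D\setminus\ell$. Let $R^A_t$ be the
one-parameter group of rigid motions with velocity field
\begin{equation}\label{K}
K_A(z)=\bn(A)+i\omega_A(z-A),\qquad
\omega_A=\frac{\bn(A)\cdot\bp}{A\cdot\bm-c}.
\end{equation}
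These are rotations about the hinge of $A$ or, if there is no hinge,
translations perpendicular to $\ell$. They are normalized by
$K_A(A)=\bn(A)$. For small $t$ the mirror $R^A_t\ell$ has angle
$\theta+\omega_At$. Since $\s R^A_t=R^A_{-t}\s$,
\begin{equation}\label{refl}
\text{the reflection in $R^A_t\ell$ is $R^A_{2t}\,\s$.}
\end{equation}

\begin{definition}\label{lyap}
A nonempty compact set $\LL$ of mirrors is a {\it Lyapunov set} if
\begin{itemize}
\item[(i)] whenever $\ell\in\LL$ and $A$ is strictly active for $\ell$,
we have $R^A_t\ell\in\LL$ for all small $t>0$;
\item[(ii)] every axis of symmetry of $D$ that belongs to $\LL$ is an
interior point of $\LL$.
\end{itemize}
\end{definition}

\noindent{\it Construction of a Lyapunov set}

\medskip
Let $\calM$ be the set of mirrors of angle $\al$ between $\ell_3$ and
$\ell_4$, these two included. We abbreviate $\calA(P_1,P_3)$ to $\calA$.

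\begin{lemma}\label{strip}
Let $\ell\in\calM$.

{\rm(a)} Every $Q$ with $Q_6'<Q\le Q_4'$ is on or to the left of $\ell$.
Every $P$ with $P_3'\le P<P_1'$ is on or to the right of $\ell$.

{\rm(b)} Every strictly active point $A$ has $\omega_A>0$.
\end{lemma}

\begin{proof}
(a) The mirror of angle $\al'$ with upper end $Q$ is a limit of elements
of $\calA(Q_4',Q_6')$, and $\ell_3$ is a limit of elements of $\calA$. By
Assumption \ref{a4} the two meet at a point $Z\in\ol D$. Then
$Q=Z+te^{i\al'}$ with $t\ge0$, so $Q$ is on or to the left of $\ell_3$.
Rotation by $\pi$ gives the statement about $P$.

(b) By (a), each mirror in $\calM$ meets $\up$ between $Q_4'$ and $Q_4$,
and $\dn$ between $P_3$ and $P_3'$. So it is admissible. The inequality
$\omega_A<0$ means that $A$ is a left point with a lower hinge or a right
point with an upper hinge. If a strictly active point has $\omega_A\le0$,
then by strict convexity some strictly active point nearby has
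$\omega_A<0$. This persists under small translations of $\ell$, contrary
to Assumption \ref{a2}.
\end{proof}

For $\ell\in\calA$, let $H=H(\ell)$ be the hinge of the point $C$ in
Assumption \ref{a3}. By the implicit function theorem, $H$ is continuous
on $\calA$.

\begin{lemma}\label{pivot}
{\rm(a)} If $A$ is strictly active for $\ell\in\calA$, then
\begin{equation}\label{sep}
\bn(A)\cdot(H-A)\ \begin{cases}\ge0&\text{if $A$ is on the left,}\\
<0&\text{if $A$ is on the right.}\end{cases}
\end{equation}
In the second case $A$ has a lower hinge.

{\rm(b)} For $\ell\in\calA$ near $\ell_3$, with lower end $P$, the
distance $|H-P|$ lies between two positive constants.
\end{lemma}

\begin{proof}
(a) Since $\theta<\angle(P)$, the chord $[P,Q]$ makes an acute angle with
the right part of $\pl D$ at $P$. So right points near $P$ are strictly
active, and left points near $P$ are inactive. By Assumption \ref{a3},
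the status changes at $C$ and $\s C$ and nowhere else. Thus the strictly
active points are the right points between $P$ and $C$ and the left
points between $\s C$ and $Q$.

The points $A$ with $\bn(A)\cdot(H-A)<0$ are those visible from $H$. They
form an open arc which contains $P$, does not contain $Q$, and has $C$ as
its right endpoint. This gives \eqref{sep} on the right. The hinge of
such a point lies between $H$ and $P$, because $\bn(A)\cdot(P-A)>0$.

Next, the arc from $C$ to $P$ lies inside $\s D$ and leaves $C$ in the
direction $H-C$. Hence $\s\bn(\s C)\cdot(H-C)\ge0$, that is,
$\bn(\s C)\cdot(H-\s C)\ge0$. So $\s C$ is not visible from $H$, and
neither is any left point between $\s C$ and $Q$.

(b) Let $B$ be the boundary point with inward normal $ie^{i\al}$. It is
on the right of $\ell_3$. If it were active for $\ell_3$, then by strict
convexity it would be strictly active for the mirrors of $\calM$ slightly
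to the right of $\ell_3$. This is excluded by Lemma \ref{strip}(b), as
$\omega_B=0$. So $B$ is inactive, and $\ell_3$ has an inactive right
point $B_1$ near $B$ with a lower hinge. Since $\al<\angle(P_3)$, it also
has a strictly active right point $B_0$ near $P_3$. Both properties
persist for $\ell\in\calA$ near $\ell_3$, and they force $C$ to lie on
the compact arc from $B_0$ to $B_1$. There the numerator and denominator
of $|H-P|=\bn(C)\cdot(P-C)/(\bn(C)\cdot\bp)$ are bounded and bounded away
from zero.
\end{proof}

\begin{lemma}\label{fence}
There is a continuous map $P_*:[\al,\al']\to\dn$, with $P_*(\al)=P_3$ and
$P_1<P_*(\theta)<P_3$ for $\theta>\al$, that has the following property.
Let $\ell$ be an admissible mirror of angle $\theta_0$ through
$P_*(\theta_0)$, and let $A$ be strictly active for $\ell$. Then for all
small $t>0$ with $\theta_0+\omega_At\in[\al,\al']$, the point
$P_*(\theta_0+\omega_At)$ is on or to the left of $R^A_t\ell$.
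\end{lemma}

\begin{proof}
As coordinates on $\calA$ take $\theta$ and the arclength $s$ of the
lower end $P$, increasing to the right. Then $\calA$ is an open
curvilinear triangle with a corner at $\ell_3$. Consider the equation
\begin{equation}\label{ode}
\frac{ds}{d\theta}=-\frac{|H-P|}{\bn(P)\cdot\bp},
\end{equation}
which says that the mirror turns about $H$. The right side is continuous
and negative. Near the corner it lies between two negative constants, by
Lemma \ref{pivot}(b). Peano's theorem gives solutions starting from
points of $\calA$ that tend to the corner. By the Arzel\`a--Ascoli
theorem, a subsequence converges to a solution that lies in $\calA$ for
small $\theta-\al>0$ and tends to $\ell_3$ as $\theta\downarrow\al$.

Continue this solution to a maximal interval $(\al,\theta_2)$. Since $s$
decreases, the solution converges to a boundary point of $\calA$ with
angle $\theta_2>\al$ and lower end $P_2<P_3$. Such a point must have
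$\theta_2=\angle(P_2)$, and so $P_2>P_1$.

For $\al<\theta<\theta_2$, let $P_*(\theta)$ and $H(\theta)$ be the
points $P$ and $H$ along the solution. For $\theta_2\le\theta\le\al'$,
put $P_*(\theta)=H(\theta)=P_2$. Let $\ell_*(\theta)$ be the line of angle
$\theta$ through $P_*(\theta)$, and put $c_*=P_*\cdot\bm$. We have
$d\bm/d\theta=\bp$ and $d\bp/d\theta=-\bm$. Using \eqref{ode} we get, for
$\theta\ne\al,\theta_2$,
\begin{equation}\label{cstar}
c_*=H\cdot\bm,\qquad \frac{dc_*}{d\theta}=H\cdot\bp.
\end{equation}

Now let $\ell=\ell_*(\theta_0)$ and $A$ be as in the statement. For
$\theta$ near $\theta_0$, the point $A$ is strictly active for
$\ell_*(\theta)$ and stays on the same side. We claim that \eqref{sep}
holds with $H=H(\theta)$ for all such $\theta>\al$. For $\theta<\theta_2$
this is Lemma \ref{pivot}(a). If $A$ is on the left and
$\theta\ge\theta_2$, it follows from convexity. If $A$ is on the right,
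then $\theta_0<\theta_2$ by Assumption \ref{a1}, which proves the claim.
In this last case $A$ has a hinge, by Lemma \ref{strip}(b) or Lemma
\ref{pivot}(a).

So if $A$ has no hinge, it is on the left, $R^A_t$ translates $\ell$ to
the right, and we are done. Otherwise let $H_A$ be its hinge for $\ell$,
write $\bn=\bn(A)$, and for $\theta$ near $\theta_0$ put
$$
\Phi(\theta)=\frac{H_A\cdot\bm(\theta)-c_*(\theta)}{\bn\cdot\bp(\theta)}.
$$
This function is continuous and vanishes at $\theta_0$. By \eqref{cstar}
and $\bn\cdot(H_A-A)=0$, for $\theta\ne\al,\theta_2$,
$$
\frac{d\Phi}{d\theta}=\frac{\bn\cdot(H_A-H)}{(\bn\cdot\bp)^2}
=\frac{\bn\cdot(A-H)}{(\bn\cdot\bp)^2}.
$$
By \eqref{sep}, this is zero or has the sign of the denominator of
$\omega_A$ in \eqref{K}. Therefore $\Phi(\theta_0+\omega_At)$ is zero or
has the sign of $\bn\cdot\bp$. In other words,
$H_A\cdot\bm\ge P_*\cdot\bm$ at the angle $\theta_0+\omega_At$. Since
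$R^A_t\ell$ has this angle and passes through $H_A$, the lemma follows.
\end{proof}

In the other three positions, Lemma \ref{fence} gives continuous maps
$Q_*,P_*',Q_*'$ on $[\al,\al']$ with
$$
Q_4\le Q_*<Q_6,\qquad P_3'\le P_*'<P_1',\qquad Q_6'<Q_*'\le Q_4',
$$
and $Q_*(\al)=Q_4$, $P_*'(\al')=P_3'$, $Q_*'(\al')=Q_4'$. Let $\LL$ be the
set of lines of angle $\theta\in[\al,\al']$ such that
\begin{equation}\label{defL}
\begin{array}{l}
\text{$P_*(\theta)$ and $Q_*'(\theta)$ are on or to the left of the line,}\\
\text{$P_*'(\theta)$ and $Q_*(\theta)$ are on or to the right of the line.}
\end{array}
\end{equation}

\noindent{\it Invariance}

\begin{theorem}\label{thL}
The set $\LL$ defined by \eqref{defL} is a Lyapunov set.
\end{theorem}

\begin{proof}
The set is compact. Its lines meet both $\dn$ and $\up$, so they are
admissible mirrors. By Lemma \ref{strip}(a), those of angle $\al$ are
exactly the elements of $\calM$. In particular $\LL$ is nonempty.

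The set is defined by six inequalities: $\theta\ge\al$, $\theta\le\al'$,
and the four in \eqref{defL}. Let $A$ be strictly active for
$\ell\in\LL$. Each inequality that is strict at $\ell$ holds at
$R^A_t\ell$ for small $t>0$. In the case of equality, it is preserved by
Lemma \ref{strip}(b) for the first two and by Lemma \ref{fence} for the
other four, applied in the appropriate position. This proves (i).

Let $\ell\in\LL$ be an axis of symmetry. It is normal to $\pl D$ at both
ends, and every other boundary point is active. If its angle $\theta$
were $\al$, it would pass through $P_1$, which is strictly to the left of
$\ell_3$. So $\theta>\al$. If it passed through $P_*(\theta)$, we would
have $\theta=\angle(P_*(\theta))$, contrary to Assumption \ref{a1}.
Applying this in all four positions, we find that all six inequalities
are strict at $\ell$. This proves (ii).
\end{proof}

\section{Simplicity of the second eigenvalue}\label{secsimple}

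From now on $\LL$ is any Lyapunov set, and Assumptions
\ref{a1}--\ref{a4} play no further part. Let $E$ be the real eigenspace of
$\mu$. For $f\in L^2(D)$ with mean value $\bar f$, let $Gf$ be the weak
solution with mean zero of $-\Delta u=f-\bar f$ with the Neumann
condition. We use the following standard facts.

\begin{itemize}
\item $G$ is a compact nonnegative self-adjoint operator on $L^2(D)$. Its
largest eigenvalue is $1/\mu$, with eigenspace $E$. It is bounded from
$L^2(D)$ to $H^1(D)\subset L^4(D)$.
\item Since $\pl D$ is $C^2$, the operator $G$ is bounded from $L^4(D)$ to
$W^{2,4}(D)\subset C^1(\ol D)$, and for $f\in L^4(D)$ we have
$\bn\cdot\nabla Gf=0$ on $\pl D$ \cite[Section 2.4]{gris}. If
$f\in C^1(\ol D)$ then $Gf\in C^2(D)$. The elements of $E$ belong to
$C^1(\ol D)$ and are real analytic in $D$.
\item A nonnegative superharmonic function on a connected open set is
either identically zero or positive. In the second case, if it is $C^1$
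up to a $C^2$ piece of the boundary and vanishes at a point of that
piece, then its outward normal derivative there is negative (Hopf's
lemma) \cite[Section 3.2]{gt}.
\end{itemize}

Let $T$ be the set of pairs $(x,y)\in\ol D\times\ol D$, $x\ne y$, whose
perpendicular bisector belongs to $\LL$ and has $x$ on its left. We call
the bisector the mirror of the pair. Since $\LL$ is compact, every point
of $\ol T\setminus T$ lies on the diagonal. Put
$$
[u](x,y)=u(y)-u(x),\qquad S=\{u\in C(\ol D): [u]\ge0\text{ on }T\}.
$$

\begin{lemma}\label{bdry}
Let $F$ be a function on $\ol D\times\ol D$ that is $C^1$ off the diagonal
and attains its minimum over $T$ at $(x,y)$. Suppose that at this point
$\bn(x)\cdot\nabla_xF<0$ if $x\in\pl D$, and $\bn(y)\cdot\nabla_yF<0$ if
$y\in\pl D$. Then $x,y\in D$.
\end{lemma}

\begin{proof}
Let $\ell$ be the mirror of $(x,y)$. Suppose that $x\in\pl D$; the case
$y\in\pl D$ is the same.

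Assume first that $x$ is a limit of strictly active points $A$. By
\eqref{K}, $K_A(x)\to\bn(x)$ as $A\to x$. So we can fix $A$ such that
$K_A(x)$ points into $D$ and $K_A(x)\cdot\nabla_xF<0$. By \eqref{refl},
the pair $(R^A_{2t}x,y)$ has mirror $R^A_t\ell$. For small $t>0$ it
belongs to $T$ and gives a smaller value of $F$, a contradiction.

If $x$ is not such a limit, then $y\in\pl D$, and the curves $\pl D$ and
$\s(\pl D)$ are tangent at $x$. The convex sets $D$ and $\s D$ intersect,
so their inward normals at $x$ agree, that is, $\bn(y)=\s\bn(x)$. The pair
$(x+t\bn(x),\,y+t\bn(y))$ then has mirror $\ell$. For small $t>0$ it again
belongs to $T$ and gives a smaller value of $F$.
\end{proof}

Let $d$ be the diameter of $D$.

\begin{lemma}\label{comp}
There is a constant $C_0=C_0(D)$ with the following property. Let
$f,g\in C^1(\ol D)$ and $h\in C[0,d]$, with $g,h\ge0$. If
$$
[f](x,y)\ge-g(x)-g(y)-h(|x-y|)\quad\text{on }T,
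$$
then $[Gf]\ge-C_0(\|g\|_{L^4}+\|h\|_{L^1})$ on $T$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $b=Gg-\min Gg$. Define $\phi$ on $[0,d]$ by
$$
-4\phi''=h+2\bar g+\eps,\qquad \phi(0)=0,\qquad \phi'(d)=\eps,
$$
so that $\phi'>0$. We claim that
$$
F(x,y)=[Gf](x,y)+b(x)+b(y)+\phi(|x-y|)
$$
is nonnegative on $T$. It is nonnegative on the diagonal, so otherwise it
attains a negative minimum over $T$ at some $(x,y)$. If $x\in\pl D$, the
Neumann condition and strict convexity give
$$
\bn(x)\cdot\nabla_xF=\phi'(|x-y|)\,\frac{\bn(x)\cdot(x-y)}{|x-y|}<0,
$$
and similarly for $y$. By Lemma \ref{bdry}, $x,y\in D$.

Let $\ell$ be the mirror of $(x,y)$. The function $z\mapsto F(z,\s z)$ has
a local minimum at $x$. Near $x$, the distance
$|z-\s z|=2\,{\rm dist}(z,\ell)$ is an affine function of $z$ whose
gradient has length $2$. So the Laplacian of $z\mapsto F(z,\s z)$ at $x$
equals
$$
-[f](x,y)-g(x)-g(y)+2\bar g+4\phi''(|x-y|)\le-\eps,
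$$
which is impossible. This proves the claim, and hence
$[Gf]\ge-2\max b-\phi(d)$ on $T$. Now $\max b\le2\|Gg\|_\infty$ and $\bar g$
are bounded by a constant times $\|g\|_{L^4}$, and
$\phi(d)\le d\eps+\frac d4\big(\|h\|_{L^1}+2d\bar g+d\eps\big)$. Let
$\eps\to0$.
\end{proof}

\begin{lemma}\label{strict}
If $\psi\in S\cap E$ is not zero, then $[\psi]>0$ on $T\cap(D\times D)$.
\end{lemma}

\begin{proof}
Suppose that $[\psi]$ vanishes at a pair in $T\cap(D\times D)$ with mirror
$\ell$. Let $\Omega$ be the part of $D\cap\s D$ on the right of $\ell$. On
this convex set, $w=\psi-\psi\circ\s$ satisfies $-\Delta w=\mu w\ge0$ and
has a zero. So $w\equiv0$, and $\psi=\psi\circ\s$ on $\ol\Omega$. We will
show that $\nabla\psi=0$ in $\Omega$. By analyticity $\psi$ is then
constant, hence zero, a contradiction.

If $\ell$ is an interior point of $\LL$, then for $z\in\Omega$ the pair
$(\s z,z)$ is an interior point of $T$ at which $[\psi]$ is minimal. So
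$\nabla\psi(z)=0$.

Otherwise $\s D\ne D$, by Definition \ref{lyap}(ii). Then $\pl D$ meets
$\s D$, so there are strictly active points. Exchanging left with right
and $\psi$ with $-\psi$ if necessary, we may assume that some of them are
on the left. Let $A$ be any such point, and put $B=\s A\in D$. For
$z\in\Omega\cup\{B\}$ and small $t>0$, the pair $(\s z,R^A_{2t}z)$ belongs
to $T$, by \eqref{refl} and Definition \ref{lyap}(i). Hence
\begin{equation}\label{incr}
\psi(R^A_{2t}z)\ge\psi(\s z)=\psi(z).
\end{equation}
It follows that $v=K_A\cdot\nabla\psi$ is nonnegative in $\Omega$. It is
smooth in $D$, and $-\Delta v=\mu v$ because the $R^A_t$ are isometries.

Near $B$ the set $\Omega$ coincides with $\s D$, and $K_A(B)=-\s\bn(A)$ is
its outward normal at $B$. Since $\nabla\psi(B)=\s\nabla\psi(A)$, the
Neumann condition at $A$ gives $v(B)=0$. Thus $t\mapsto\psi(R^A_tB)$ has
zero derivative at $0$. By \eqref{incr}, its second derivative there,
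which is $K_A(B)\cdot\nabla v(B)$, is nonnegative. Hopf's lemma now forces
$K_A\cdot\nabla\psi=0$ in $\Omega$.

This holds for all $A$ in an open arc. Two distinct points of the arc have
distinct hinges, so their fields $K_A$ are linearly independent at every
point off $\ell$. Hence $\nabla\psi=0$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Lyapunov set exists by Theorem \ref{thL}. The set
$S_0=(S\cap E)\setminus\{0\}$ is closed in $E\setminus\{0\}$. We will show
that it is nonempty and open.

By Lemma \ref{comp} with $g=h=0$, the operator $G$ maps $S\cap C^1(\ol D)$
into itself. Let $\Pi$ be the orthogonal projection onto $E$. For any $f$
we have $(\mu G)^kf\to\Pi f$ in $L^2$. The convergence is uniform, because
$G^2$ is bounded from $L^2(D)$ to $C^1(\ol D)$. So $\Pi$ maps
$S\cap C^1(\ol D)$ into $S$. Take $f_0(z)={\rm Re}\,z$. By compactness of
$\LL$, there is $\kappa>0$ such that $[f_0](x,y)\ge\kappa|x-y|$ on $T$. A
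nonzero $\psi\in E$ is Lipschitz, so $f_0+\eps\psi\in S$ for small
$\eps>0$. Both $\Pi f_0$ and $\Pi f_0+\eps\psi$ thus lie in $S\cap E$, and
at least one of them is nonzero. Hence $S_0$ is nonempty.

Next choose nonnegative $g\in C^1(\ol D)$ and $h\in C[0,d]$, with $g=1$
near $\pl D$ and $h=1$ near $0$, such that
$C_0\mu(\|g\|_{L^4}+\|h\|_{L^1})\le1/2$. The set
$$
N=\{(x,y)\in T: g(x)+g(y)+h(|x-y|)<1\}
$$
has compact closure in $T\cap(D\times D)$. Let $\psi_0\in S_0$. By Lemma
\ref{strict}, every $\psi\in E$ close enough to $\psi_0$ satisfies
$[\psi]\ge0$ on $N$. For such a $\psi$, put $M=\sup_T\max(-[\psi],0)$. Then
$$
[\psi](x,y)\ge-M\big(g(x)+g(y)+h(|x-y|)\big)\quad\text{on }T.
$$
Since $\psi=G(\mu\psi)$, Lemma \ref{comp} gives $M\le M/2$. So $M=0$ and
$\psi\in S$. Hence $S_0$ is open.

If $\dim E\ge2$, then $E\setminus\{0\}$ is connected and must equal $S_0$.
In that case $S_0$ contains both $\psi_0$ and $-\psi_0$. This contradicts
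Lemma \ref{strict}, because $T\cap(D\times D)$ is nonempty. Therefore
$\dim E=1$.
\end{proof}

The proof also yields a criterion that does not refer to Assumptions
\ref{a1}--\ref{a4}.

\begin{corollary}
If a bounded strictly convex planar domain $D$ of class $C^2$ has a
Lyapunov set, then its second Neumann eigenvalue is simple. With a
suitable choice of sign, the eigenfunction $\psi$ satisfies
$\psi(x)<\psi(y)$ for all $(x,y)\in T\cap(D\times D)$.
\end{corollary}

\begin{example}
Condition (ii) in Definition \ref{lyap} cannot be dropped. In a disc, the
vertical diameter has no strictly active points, so it forms by itself a
set satisfying (i). The second Neumann eigenvalue of the disc is double.
\end{example}

\end{document}
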